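\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{exam}[thm]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\newcommand{\C}{\mathbb C}

\title{\bf A direct proof of the trace formula for linear Hamiltonian systems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The trace formula of Hu, Ou and Wang expresses the traces of the powers of a weighted resolvent of a linear Hamiltonian system through the monodromy matrix and iterated integrals. It was derived from a Hill-type formula for conditional Fredholm determinants. We give a short proof which uses no determinant and no analytic function. The weighted resolvent is a Volterra operator minus an operator of finite rank. Every power of the Volterra part has trace zero, and the formula is what remains when the power of the difference is multiplied out. The argument covers all exponents at once, including the first, where the trace is only conditional. The trace formula for Sturm--Liouville systems follows.
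\end{abstract}

\bigskip
\noindent{\bf AMS Subject Classification:} 37J25, 47E05, 47B10, 34B27

\bigskip
\noindent{\bf Key Words.} trace formula, Hamiltonian systems, conditional trace, Volterra operator, Sturm--Liouville systems

\section{Introduction}

The linear stability of a symmetric periodic orbit of a Hamiltonian system leads to eigenvalue problems of the form
\begin{equation}\label{sys}
\dot z(t)=J\big(B(t)+\lambda D(t)\big)z(t),\qquad z(0)=Sz(T).
\end{equation}
Here $J=\left(\begin{smallmatrix}0&-I_n\\ I_n&0\end{smallmatrix}\right)$, the real matrix $S$ is symplectic and orthogonal, and $B,D$ belong to $\mathcal B(2n)$, where $\mathcal B(k)$ stands for the continuous paths of real symmetric $k\times k$ matrices on $[0,T]$. Hu, Ou and Wang \cite{HOW} found a trace formula for (\ref{sys}), and used it to estimate the stable and hyperbolic regions of the elliptic Lagrangian solutions of the three-body problem. The purpose of this paper is to give a simpler proof of their formula.

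We keep their notation. On $E=L^2([0,T];\C^{2n})$, let $A=-J\frac{d}{dt}$ be the self-adjoint operator with domain
\[
D_S=\{z\in W^{1,2}([0,T];\C^{2n})\mid z(0)=Sz(T)\},
\]
and let matrix-valued functions act by multiplication. Let $P_N$ be the orthogonal projection onto the sum of the eigenspaces of $A$ with eigenvalues in $[-N,N]$. Following \cite{HW}, the \emph{conditional trace} of a bounded operator $F$ is
\begin{equation}\label{cond}
\Tr F=\lim_{N\to\infty}\Tr(P_NFP_N),
\end{equation}
provided the limit exists. It is linear in $F$, and it is the usual trace when $F$ is of trace class. We write $\tr$ for the trace of a matrix.

Let $\gamma_\lambda$ be the fundamental solution of the equation in (\ref{sys}), with $\gamma_\lambda(0)=I_{2n}$. Put $M=S\gamma_0(T)$ and $\hat D=\gamma_0^TD\gamma_0$, and for $j\geq1$ put
\[
M_j=\int_0^TJ\hat D(t_1)\int_0^{t_1}J\hat D(t_2)\cdots\int_0^{t_{j-1}}J\hat D(t_j)\,dt_j\cdots dt_1,
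\qquad G_j=M_jM(M-e^{\nu T}I_{2n})^{-1}.
\]

\begin{thm}[{\cite[Theorem 1.1]{HOW}}]\label{main}
Let $\nu\in\C$, suppose that $A-B-\nu J$ is invertible, and set $F=D(A-B-\nu J)^{-1}$. Then for every integer $m\geq1$ the trace $\Tr(F^m)$ exists, and
\begin{equation}\label{formula}
\Tr(F^m)=m\sum_{k=1}^m\frac{(-1)^k}{k}\sum_{j_1+\cdots+j_k=m}\tr(G_{j_1}\cdots G_{j_k}),
\end{equation}
where $j_1,\dots,j_k$ run over the positive integers.
\end{thm}

\begin{rem}
The operator $F$ is Hilbert--Schmidt. So for $m\geq2$ the left side of (\ref{formula}) is an ordinary trace, and by Lidskii's theorem it is the sum of the $m$-th powers of the eigenvalues of $F$. For $m=1$ the definition (\ref{cond}) is needed, and the existence of the limit is part of what we prove.
\end{rem}

There is a companion formula for the Sturm--Liouville problem
\begin{equation}\label{SL}
\mathcal Ay+\lambda R_1y=0,\qquad y(0)=\bar Sy(T),\quad \dot y(0)=\bar S\dot y(T),
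\end{equation}
where $\mathcal Ay=-(P\dot y+Qy)^{\cdot}+Q^T\dot y+Ry$. The assumptions are that $P,R,R_1\in\mathcal B(n)$, each $P(t)$ is invertible, $Q$ is a continuous path of real matrices, $\bar S$ is orthogonal, and
\begin{equation}\label{compat}
\bar SP(T)=P(0)\bar S,\qquad \bar SQ(T)=Q(0)\bar S.
\end{equation}
The domain of $\mathcal A$ consists of those $y$ which satisfy the boundary conditions and have $y,\ P\dot y+Qy\in W^{1,2}$. The Legendre transformation carries (\ref{SL}) to (\ref{sys}) with
\begin{equation}\label{data}
S=\begin{pmatrix}\bar S&0\\0&\bar S\end{pmatrix},\quad
B=\begin{pmatrix}P^{-1}&-P^{-1}Q\\-Q^TP^{-1}&Q^TP^{-1}Q-R\end{pmatrix},\quad
D=\begin{pmatrix}0&0\\0&-R_1\end{pmatrix}.
\end{equation}

\begin{thm}[{\cite[Theorem 1.4]{HOW}}]\label{mainSL}
Suppose that $0$ is not an eigenvalue of (\ref{SL}). List the eigenvalues $\lambda_j$ according to the algebraic multiplicity of $1/\lambda_j$ for $-R_1\mathcal A^{-1}$. Then, for every $m\geq1$, the sum $\sum_j\lambda_j^{-m}$ equals the right side of (\ref{formula}), formed with the data (\ref{data}) and $\nu=0$.
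\end{thm}

Formulas of this kind go back to Krein \cite{K}, who treated $m=1,2$ for $B=0$, $S=-I_{2n}$ and $D\geq0$. The proof of Theorem \ref{main} in \cite{HOW} rests on the Hill-type formula of Hu and Wang \cite{HW}, which identifies a conditional Fredholm determinant with a multiple of $\det(S\gamma_\lambda(T)-e^{\nu T}I_{2n})$. The logarithms of the two sides are expanded in $\lambda$, with a normal family argument on the operator side, and the coefficients are compared. The extensions to general first order systems \cite{HW2} and to Lagrangian boundary conditions \cite{HOW2} also start from a Hill-type formula; see \cite{HOWZ} for a survey.

The closest earlier work in method is the theory of semi-separable kernels, due to Gohberg, Goldberg and Kaashoek \cite[Chapter IX]{GGK} and revisited by Gesztesy and Makarov \cite{GM}. There an operator is split into a Volterra part and a finite rank part in order to compute its Fredholm determinant or its $2$-modified determinant. Zumbrun \cite{Zu} applied this to periodic problems. We borrow this splitting. The $2$-modified determinant encodes $\Tr(F^m)$ for $m\geq2$, again through a logarithmic expansion, but its logarithm has no term corresponding to $m=1$. For that exponent we average the kernel near the diagonal. This is also a known device: see Brislawn \cite{Br} for trace class operators, and Hu and Wu \cite[Section 2.2]{HWu}, who combine a continuous Green kernel, Fej\'er means and Jacobi's formula to obtain the first trace of a second order system.

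Our observation is that, once the splitting is made, determinants can be left out altogether. Write $F=X-Y$, with $X$ Volterra and $Y$ of finite rank, and multiply out $(X-Y)^m$. The term $X^m$ has trace zero. Every other term has finite rank, and its trace is one of the numbers $\pm\tr(G_{j_1}\cdots G_{j_k})$. Thus $k$ is the number of factors $Y$, the $j_i$ are the cyclic distances between them, and $m/k$ comes from the usual count of rotations. Apart from elementary properties of the trace, the only result quoted in the proof of Theorem \ref{main} is Dirichlet's convergence theorem for Fourier series.

The paper is arranged as follows. Theorem \ref{main} is proved in Section 2, which ends with an example showing that the conditional trace need not be the sum of the eigenvalues. Theorem \ref{mainSL} is deduced in Section 3.

\section{Trace formula for linear Hamiltonian systems}

We split the operator $F$ in \S\ref{s21}, treat its Volterra part in \S\ref{s22}, and prove Theorem \ref{main} in \S\ref{s23}. Throughout, $\omega=e^{\nu T}$.

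\subsection{Decomposition of the resolvent}\label{s21}

Set
\[
U(t)=e^{-\nu t}\gamma_0(t),\qquad a(t)=D(t)U(t),\qquad b(t)=U(t)^{-1}J.
\]
Then $a$ is continuous and $b$ is of class $C^1$. Since $\gamma_0$ is symplectic, $\gamma_0^{-1}J=J\gamma_0^T$, and so
\begin{equation}\label{ab}
a(t)b(t)=D(t)J,\qquad b(t)a(t)=J\hat D(t).
\end{equation}
Define bounded operators $X:E\to E$, $\Phi:\C^{2n}\to E$ and $\Psi:E\to\C^{2n}$ by
\[
(Xf)(t)=a(t)\int_0^tb(s)f(s)\,ds,\qquad (\Phi c)(t)=a(t)c,\qquad \Psi f=\int_0^Tb(s)f(s)\,ds .
\]
By the second identity in (\ref{ab}), the definition of $M_j$ reads
\begin{equation}\label{Mj}
M_j=\Psi X^{j-1}\Phi,\qquad j\geq1.
\end{equation}

\begin{lem}\label{split}
The operator $A-B-\nu J$ is invertible if and only if $\omega$ is not an eigenvalue of $M$. In that case
\[
F=X-\Phi\Lambda\Psi,\qquad\text{where }\ \Lambda=M(M-\omega I_{2n})^{-1}.
\]
\end{lem}

\begin{proof}
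The equation $-J\dot z-Bz-\nu Jz=f$ is the same as $\dot z=(JB-\nu)z+Jf$. By variation of constants, its solutions are
\begin{equation}\label{voc}
z(t)=U(t)\Big(c+\int_0^tb(s)f(s)\,ds\Big),\qquad c\in\C^{2n}.
\end{equation}
As $SU(T)=\omega^{-1}M$, the condition $z(0)=Sz(T)$ becomes $(M-\omega I_{2n})c=-M\Psi f$. This has exactly one solution for each $f$ if and only if $M-\omega I_{2n}$ is invertible. Then $c=-\Lambda\Psi f$, and $Ff=Dz=Xf-\Phi\Lambda\Psi f$.
\end{proof}

In particular the resolvent has a bounded kernel, so it and $F$ are Hilbert--Schmidt.

\subsection{Conditional trace of Volterra operators}\label{s22}

We use Dirichlet's theorem in the following form \cite[Chapter II]{Zy}. If $h:[0,T]\to\C$ is Lipschitz and $\hat h(r)=\frac1T\int_0^Th(u)e^{-2\pi iru/T}du$, then $\hat h(r)\to0$ as $|r|\to\infty$, and
\begin{equation}\label{dir}
\lim_{\rho\to\infty}\sum_{|r|\leq\rho}\hat h(r)=\frac{h(0)+h(T)}2 .
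\end{equation}

\begin{lem}\label{volterra}
Let $K(t,s)$ be a continuous $2n\times2n$ matrix function on $0\leq s\leq t\leq T$, Lipschitz in $s$ uniformly in $t$. Then the operator $(\mathcal Kf)(t)=\int_0^tK(t,s)f(s)\,ds$ has conditional trace
\[
\Tr\mathcal K=\frac12\int_0^T\tr K(t,t)\,dt .
\]
\end{lem}

\begin{proof}
Being symplectic and orthogonal, $S$ commutes with $J$. So $\C^{2n}$ has an orthonormal basis $v_1,\dots,v_{2n}$ with $Jv_l=\pm iv_l$ and $Sv_l=e^{-i\theta_lT}v_l$, where $\theta_l\in[-\pi/T,\pi/T]$. The functions
\begin{equation}\label{basis}
e_{l,r}(t)=T^{-1/2}e^{i\xi_{l,r}t}v_l,\qquad \xi_{l,r}=\theta_l+2\pi r/T,\quad r\in\mathbb Z,
\end{equation}
form an orthonormal basis of $E$, lie in $D_S$, and satisfy $Ae_{l,r}=\pm\xi_{l,r}e_{l,r}$. Hence $P_N$ projects onto the span of those with $|\xi_{l,r}|\leq N$. The substitution $s=t-u$ gives
\[
\langle\mathcal Ke_{l,r},e_{l,r}\rangle=\hat h_l(r),\qquad\text{where }\
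h_l(u)=e^{-i\theta_lu}\int_u^T\langle K(t,t-u)v_l,v_l\rangle\,dt .
\]
The function $h_l$ is Lipschitz by the hypothesis on $K$, and $h_l(T)=0$. With $\rho=NT/2\pi$, the condition $|\xi_{l,r}|\leq N$ holds for $|r|\leq\rho-\frac12$ and fails for $|r|>\rho+\frac12$. So the sum of $\hat h_l(r)$ over these $r$ differs from a symmetric partial sum by at most two terms, which tend to zero. By (\ref{dir}),
\[
\lim_{N\to\infty}\Tr(P_N\mathcal KP_N)=\frac12\sum_{l=1}^{2n}h_l(0)=\frac12\int_0^T\tr K(t,t)\,dt. \qedhere
\]
\end{proof}

\subsection{The proof of the trace formula}\label{s23}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{split}, $F^m=(X-Y)^m$ with $Y=\Phi\Lambda\Psi$. We multiply out and take the trace of each term.

The term $X^m$ is a Volterra operator, whose kernel $K_m$ is given by
\[
K_1(t,s)=a(t)b(s),\qquad K_m(t,s)=\Big(\int_s^tK_{m-1}(t,\tau)a(\tau)\,d\tau\Big)b(s)\quad(m\geq2).
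\]
Since $b$ is $C^1$, these kernels satisfy the hypothesis of Lemma \ref{volterra}. For $m\geq2$ we have $K_m(t,t)=0$. For $m=1$ we have $\tr K_1(t,t)=\tr(D(t)J)=0$, because $D(t)$ is symmetric and $J$ is skew-symmetric. Thus $\Tr(X^m)=0$ for all $m\geq1$.

Every other term contains $k\geq1$ factors $Y$, and so has finite rank. It can be written in exactly one way as $(-1)^k$ times
\[
X^p\,(YX^{j_2-1})\cdots(YX^{j_k-1})\,YX^q,\qquad p,q\geq0,\quad j_2,\dots,j_k\geq1,
\]
the brackets being absent if $k=1$. Put $j_1=p+q+1$, so that $j_1+\cdots+j_k=m$. By (\ref{Mj}) and $G_j=M_j\Lambda$, this product equals $(X^p\Phi)\,\Lambda G_{j_2}\cdots G_{j_k}\,(\Psi X^q)$. Moving the last factor to the front, we find that its trace is
\[
\tr\big(\Psi X^{p+q}\Phi\,\Lambda\,G_{j_2}\cdots G_{j_k}\big)=\tr(G_{j_1}\cdots G_{j_k}).
\]
A given value of $j_1$ arises from $j_1$ pairs $(p,q)$. Therefore $\Tr(F^m)$ exists, and
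\begin{equation}\label{pre}
\Tr(F^m)=\sum_{k=1}^m(-1)^k\sum_{j_1+\cdots+j_k=m}j_1\,\tr(G_{j_1}\cdots G_{j_k}).
\end{equation}
A cyclic permutation of $(j_1,\dots,j_k)$ changes neither the trace nor the range of summation. So the weight $j_1$ may be replaced by any $j_i$, and hence by the mean $(j_1+\cdots+j_k)/k=m/k$. This is (\ref{formula}).
\end{proof}

\begin{rem}
The symmetry of $B$ and $D$ was used only to write $\gamma_0^{-1}JD\gamma_0$ as $J\hat D$ and to get $\tr(DJ)=0$. For arbitrary continuous complex $B$ and $D$, the same proof gives (\ref{formula}) with $\gamma_0^{-1}JD\gamma_0$ in place of $J\hat D$, and with the additional term $\frac12\int_0^T\tr(JD)\,dt$ when $m=1$. A term of this form appears in \cite[Theorem 1.2]{HW2}.
\end{rem}

In \cite[Remark 3.6]{HOW} it is left open whether $\Tr F$ is always the sum of the eigenvalues of $F$. The following example, in which $D$ is indefinite, shows that it is not. So the case $m=1$ of Theorem \ref{main} cannot be read off from the spectrum.

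\begin{exam}
Take $n=1$, $T=1$, $S=I_2$ and $\nu=i\pi/2$, so that $\omega=i$. Let
\[
B=\frac{\pi}{3\sqrt3}\begin{pmatrix}2&-1\\-1&2\end{pmatrix},\qquad
D(t)=\gamma_0(t)^{-T}\begin{pmatrix}0&-1\\-1&0\end{pmatrix}\gamma_0(t)^{-1}.
\]
Then $J\hat D=\diag(1,-1)$ and $(JB)^2=-(\pi/3)^2I_2$, which gives
\[
M=e^{JB}=\begin{pmatrix}1&-1\\1&0\end{pmatrix},\qquad
\Lambda=\begin{pmatrix}1+i&-1\\1&i\end{pmatrix},\qquad
\gamma_\lambda(1)=M\diag(e^\lambda,e^{-\lambda}).
\]
The characteristic polynomial of $\gamma_\lambda(1)$ takes the value $-ie^\lambda\neq0$ at $\omega=i$. Hence $A-B-\lambda D-\nu J$ is injective for every $\lambda\in\C$, and $F$ has no nonzero eigenvalue. However, Theorem \ref{main} gives $\Tr F=-\tr(\diag(1,-1)\Lambda)=-1$.
\end{exam}

\section{Trace formula for Sturm--Liouville systems}

In this section we use the data (\ref{data}) and $\nu=0$, and write $E=E'\oplus E'$ with $E'=L^2([0,T];\C^n)$. We also need Lidskii's theorem: the trace of a trace class operator is the sum of its eigenvalues, counted with algebraic multiplicity \cite[Theorem 3.7]{Si}.

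\begin{proof}[Proof of Theorem \ref{mainSL}]
For $z=(x,y)$, the equation $(A-B)z=(0,f)$ says that
\[
x=P\dot y+Qy,\qquad \mathcal Ay=f.
\]
By (\ref{compat}), the condition $z(0)=Sz(T)$ is then equivalent to the boundary conditions in (\ref{SL}). Since $0$ is not an eigenvalue, $A-B$ is injective. By the proof of Lemma \ref{split} it is invertible, and the lower right block of its inverse is $\mathcal A^{-1}$. Moreover,
\[
(\mathcal A^{-1}f)(t)=y(0)+\int_0^tP^{-1}(x-Qy)\,ds .
\]
The map $f\mapsto y(0)$ is bounded and of finite rank by (\ref{voc}). The map $f\mapsto(x,y)$ and the operator of integration are both Hilbert--Schmidt. Hence $W=-R_1\mathcal A^{-1}$ is of trace class. Its nonzero eigenvalues are the numbers $1/\lambda_j$, and
\[
F=\begin{pmatrix}0&0\\ \ast&W\end{pmatrix},\qquad F^m=\begin{pmatrix}0&0\\ \ast&W^m\end{pmatrix}.
\]
By (\ref{basis}), the range of $P_N$ is spanned by the functions $e^{i\xi t}v$ with $\xi\in[-N,N]$ and $e^{i\xi T}Sv=v$. As $S=\diag(\bar S,\bar S)$, it follows that $P_N=P_N'\oplus P_N'$ for orthogonal projections $P_N'$ increasing to the identity of $E'$. Consequently
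\[
\Tr(F^m)=\lim_{N\to\infty}\Tr(P_N'W^mP_N')=\Tr(W^m)=\sum_j\lambda_j^{-m},
\]
and Theorem \ref{main} completes the proof.
\end{proof}

\end{document}
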